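\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Syz}{Syz}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fm}{\mathfrak{m}}
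\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\DR}{\mathsf{D}(R)}
\newcommand{\bO}{\bar{\Omega}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Stably reflexive differentials]{Stably reflexive differentials\\ and a Jacobian criterion for Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jacobian criterion recognises smooth algebras by their module of differentials, and a theorem of Ferrand and Vasconcelos does the same for reduced complete intersections. We prove such a criterion for the Gorenstein property. A reduced or graded local algebra over a field of characteristic zero is Gorenstein if and only if its module of differentials has finite Gorenstein dimension. The same is true of the conormal module and of each higher cotangent module, and in every case the vanishing of one Ext group suffices. For an arbitrary local algebra in characteristic zero these conditions force the Cohen--Macaulay property. We apply this to approximation by stably reflexive modules in flat families.
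\end{abstract}
\maketitle

\section{Introduction}
Knudsen's stabilisation of pointed curves rests on the fact that the ideal of a section in a family of nodal curves is a stably reflexive module \cite{knu}. Ile extended this to families of Gorenstein curves, and showed that stably reflexive modules are flat families of modules of Gorenstein dimension zero \cite{ile}. The universal section of a family is the diagonal, and the first order part of its ideal is the module of differentials \(\Omega\). In this article we determine when \(\Omega\) has a stably reflexive syzygy, that is, finite Gorenstein dimension.

For projective dimension the question has a long history. A generically smooth algebra is smooth if and only if \(\Omega\) is projective, and is a reduced complete intersection if and only if \(\Omega\) has projective dimension at most one \cite{fer,vas67}. Vasconcelos conjectured that finite projective dimension of \(\Omega\), or of the conormal module, already forces a complete intersection \cite{vas78}. Platte showed that finite projective dimension of \(\Omega\) makes the canonical module free \cite{pla}, and Avramov and Herzog proved the conjectures for graded algebras in characteristic zero \cite{AH}. Briggs settled the conormal case \cite{bri}, and Briggs and Iyengar treated all the higher cotangent modules \cite{BI}. Injective dimension of the conormal module is studied by Gheibi and Kimura \cite{GK}. For Gorenstein dimension we know only of results for special classes of rings, such as those of Asgharzadeh on the module of derivations \cite{asg}. The arguments of \cite{bri,BI} use that the resolution is finite, and they conclude that the ring is a complete intersection. Neither feature is available for Gorenstein dimension.

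Let \(R=Q/I\) be a local algebra over a field of characteristic zero, where \(Q\) is a localised polynomial ring or a power series ring, and put \(t=\depth R\). Assume that \(R\) is Gorenstein at some prime ideal, for instance that \(R\) is reduced, or else that \(R\) is positively graded. Our main result, Theorem \ref{thm.main}, says that the following are equivalent:
\begin{enumerate}
\item[(a)] \(R\) is Gorenstein.
\item[(b)] \(\Omega\) has finite Gorenstein dimension.
\item[(c)] \(I/I^{2}\) has finite Gorenstein dimension.
\item[(d)] \(\Ext^{t+1}_{R}((\Syz^{t}\Omega)^{*},R)=0\).
\end{enumerate}
Any higher cotangent module may be used in (c), which gives a Gorenstein counterpart to the theorems of \cite{bri,BI}. With no assumption on \(R\), each of (b), (c) and (d) implies that \(R\) is Cohen--Macaulay of constant type.

Condition (d) is much weaker than (b) in appearance. Stable reflexivity consists of infinitely many conditions, and Jorgensen and \c{S}ega showed that no finite number of them suffices in general \cite{JS}. For \(\Omega\) one condition is enough. Thus the non-Gorenstein locus of a reduced affine algebra is the support of one Ext module, and a reduced curve singularity is Gorenstein if and only if its normal module \(N\) has \(\Ext^{2}_{R}(N,R)=0\); see Corollary \ref{cor.locus}. In Theorem \ref{thm.semi} we show that the cotangent modules recognise dualising complexes among the semidualising ones, just as the residue field does.

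The proofs use the Atiyah class of the dualising complex \(D\). It lies in the group \(\Ext^{1}_{R}(D,D\Lot\Omega)\), which is zero if \(\Omega\) has finite Gorenstein dimension, by Foxby duality \cite{AF,chr}. Then \(D\) carries a connection, and the ideals of entries in its minimal resolution are stable under differentiation. In characteristic zero such ideals are nilpotent. The last step is the classical reason why a coherent module with a connection is locally free; cf.\ \cite[8.8]{kat}. Atiyah classes were brought to bear on cotangent modules in \cite{BI}, and the use of the Euler derivation in the graded case follows \cite{AH}.

In Section \ref{sec.fam} we return to flat families. Theorems \ref{thm.flat} and \ref{thm.approx} give relative versions of the criterion. In particular, if the fibres are reduced and \(\Omega\) is flat over the base, then \(\Omega\) has the approximation constructed in \cite{ile} exactly when the fibres are Gorenstein.

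Some restriction on the characteristic is necessary, as we show in Section \ref{sec.p}, although the equivalence of (a), (b) and (c) holds for Koszul algebras over any field. We do not settle two cases: reduced algebras in positive characteristic, and non-graded artinian algebras in characteristic zero.

\section{Preliminaries}
Rings are commutative and noetherian, and complexes are cohomologically graded. The derived category of \(R\) is \(\DR\), and \(\fm\) is the maximal ideal when \(R\) is local. We write \(M^{*}=\Hom_{R}(M,R)\), also for complexes.

\subsection{Stably reflexive modules}
Following \cite[3.1]{ile}, a finite \(R\)-module \(M\) is \emph{\(n\)-stably reflexive} if it is reflexive and \(\Ext^{i}_{R}(M,R)=0=\Ext^{i}_{R}(M^{*},R)\) for \(0<i<n\). It is \emph{stably reflexive} if this holds for every \(n\). A finite module has \emph{finite Gorenstein dimension} if one of its syzygies is stably reflexive; then so are all higher syzygies. These properties survive flat base change. Over a Gorenstein ring of dimension at most \(d\), every \(d\)th syzygy is stably reflexive. See \cite{AB}.

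\subsection{Dualising complexes}\label{ss.dual}
Let \(R\) be a quotient of a regular local ring \(Q\) of dimension \(e\), and let \(t=\depth R\). Put
\[
D=\RHom_{Q}(R,Q)[e-t]\qquad\text{and}\qquad W=\cH^{0}(D)=\Ext^{e-t}_{Q}(R,Q).
\]
Then \(D\) is a dualising complex, so \(\RHom_{R}(D,D)\simeq R\). We use the following standard facts.
\begin{enumerate}
\item[(D1)] One has \(\cH^{i}(D)=0\) for \(i>0\), \(W\neq0\) and \(\dim W\leq t\). If \(R\) is Cohen--Macaulay then \(W\) is its canonical module.
\item[(D2)] \(D\) is represented by a bounded complex \(E\) of injective \(R\)-modules with \(E^{i}=0\) for \(i>t\).
\item[(D3)] Up to a shift of degrees, the ranks of the modules in a minimal free resolution of a dualising complex are the Bass numbers of \(R\).
\end{enumerate}
The first two hold because \(R\) has projective dimension \(e-t\) over \(Q\), and each \(Q_{\fp}\) has injective dimension \(\dim Q_{\fp}\).

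\subsection{Cotangent modules}
Let \(k\) be a field. By a \emph{local \(k\)-algebra} we mean a ring \(R=Q/I\), where \(Q\) is either a localisation of \(k[x_{1},\dots,x_{m}]\) at a prime ideal or the ring \(k[[x_{1},\dots,x_{m}]]\). We call \(R\) \emph{graded} if it is the localisation or the completion at \(A_{>0}\) of a finitely generated algebra \(A=\bigoplus_{i\geq0}A_{i}\) with \(A_{0}=k\).

Put \(\Omega_{Q}=\bigoplus Q\,dx_{i}\) and \(\Omega=\coker(I/I^{2}\ra\Omega_{Q}\ot_{Q}R)\). For the first kind of \(Q\), the map \(d\colon R\ra\Omega\) is the universal \(k\)-derivation. For the second kind it is universal for \(k\)-derivations into finite modules. Let \(\bO\) be \(\Omega\) modulo its torsion submodule, with derivation \(\bar{d}\colon R\ra\bO\).

Let \(L\) be the cone of the natural map \(L_{R/Q}[-1]\ra\Omega_{Q}\ot_{Q}R\), where \(L_{R/Q}\) is the cotangent complex. There is a natural map \(L_{R/k}\ra L\), which is an isomorphism for the first kind of \(Q\). We represent \(L\) by a complex of finite free modules in degrees \(\leq0\) with \(L^{0}=\Omega_{Q}\ot_{Q}R\). As in \cite{AH,BI}, put
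\[
C_{n}=\coker(L^{-n-1}\ra L^{-n}),\qquad\text{so that}\qquad C_{0}=\Omega\quad\text{and}\quad C_{1}=I/I^{2}.
\]

\begin{defn}
We call \(C_{n}\) a \emph{cotangent module of level \(n\)}, and we also count \(\bO\) as a cotangent module of level \(0\). If \(M\) is a cotangent module of level \(n\), let \(Y_{M}\) be the complex
\[
0\ra M\lra L^{-n+1}\lra\dots\lra L^{0}\ra0
\]
with \(M\) in degree \(-n\). For \(n=0\) this means \(Y_{M}=M\).
\end{defn}
The map \(L\ra\bO\) factors through \(Y_{M}\). If \(M=C_{n}\), so does \(L\ra\Omega\).

\subsection{Atiyah classes}
Let \(\delta\colon R\ra N\) be a derivation, and let \((F,\partial)\) be a bounded above complex of finite free modules with chosen bases. Applying \(\delta\) to the entries of the matrices \(\partial^{i}\) gives \(R\)-linear maps \(\delta(\partial^{i})\colon F^{i}\ra F^{i+1}\ot N\). Differentiating the equation \(\partial^{2}=0\) shows that they form a chain map. Its class
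\[
\at^{\delta}_{F}\in\Hom_{\DR}(F,F\ot N[1])
\]
is the \emph{Atiyah class}. For a local \(k\)-algebra, \(\at^{d}_{F}\) is, up to sign, the image of Illusie's class \(F\ra F\Lot L_{R/k}[1]\); see \cite[IV.2.3]{ill} and \cite[\S3]{BF}. Hence, for every cotangent module \(M\), the class \(\at^{\bar d}_{F}\) factors as
\begin{equation}\label{eq.at}
F\lra F\Lot Y_{M}[1]\lra F\ot\bO[1].
\end{equation}
The same holds for \(d\) and \(\Omega\) if \(M=C_{n}\).

In level \(0\) this is a tautology. In level \(1\) it can be seen directly. Lift the matrices \(\partial\) to matrices \(\tilde\partial\) over \(Q\). Then \(\tilde\partial^{2}\) has entries in \(I\) and commutes with \(\tilde\partial\), and \(d(\tilde\partial^{2})=d(\tilde\partial)\tilde\partial+\tilde\partial\,d(\tilde\partial)\). So \(d(\tilde\partial)\) modulo \(I\) and \(\tilde\partial^{2}\) modulo \(I^{2}\) are, up to signs, the two components of the first map in \eqref{eq.at}.

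\section{Stable ideals}
We show that vanishing of an Atiyah class produces ideals which are stable under differentiation, and that such ideals are nilpotent in characteristic zero.

\begin{defn}
Let \(\delta\colon R\ra N\) be a derivation. An ideal \(J\) is \emph{\(\delta\)-stable} if \(\delta(J)\subseteq JN\).
\end{defn}
By the Leibniz rule it suffices to check this on generators of \(J\). A \(d\)-stable ideal is \(\bar d\)-stable. For a complex \(F\) of finite free modules, let \(J_{i}(F)\) be the ideal generated by the entries of \(\partial^{i}\colon F^{i}\ra F^{i+1}\).

\begin{lem}\label{lem.stable}
Let \(F\) be a bounded above complex of finite free \(R\)-modules, and let \(\delta\colon R\ra N\) be a derivation.
\begin{enumerate}
\item[(i)] If \(\at^{\delta}_{F}=0\), then \(J_{i}(F)\) is \(\delta\)-stable for every \(i\).
\item[(ii)] Suppose \(F^{i}=0\) for \(i>0\). If the composition of \(\at^{\delta}_{F}\) with the natural map \(F\ot N[1]\ra\cH^{0}(F)\ot N[1]\) is zero, then \(J_{-1}(F)\) is \(\delta\)-stable.
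\end{enumerate}
\end{lem}
\begin{proof}
A chain map out of \(F\) which is zero in \(\DR\) is null-homotopic. In (i) we therefore have
\begin{equation}\label{eq.hty}
\delta(\partial^{i})=h^{i+1}\partial^{i}-(\partial^{i}\ot1)h^{i}
\end{equation}
for some \(R\)-linear maps \(h^{i}\colon F^{i}\ra F^{i}\ot N\). The entries of the right-hand side lie in \(J_{i}(F)N\).

In (ii) the homotopy is a map \(F^{0}\ra\cH^{0}(F)\ot N\). Lift it to \(h^{0}\colon F^{0}\ra F^{0}\ot N\). Then \(\delta(\partial^{-1})-h^{0}\partial^{-1}\) takes values in the image of \(\partial^{-1}\ot1\). Since \(F^{-1}\) is free, \eqref{eq.hty} holds for \(i=-1\) with a suitable \(h^{-1}\).
\end{proof}

\begin{prop}\label{prop.nil}
Let \(R\) be a local \(k\)-algebra, where \(k\) has characteristic zero, and let \(J\subseteq\fm\) be a \(\bar d\)-stable ideal.
\begin{enumerate}
\item[(i)] \(J\) is nilpotent.
\item[(ii)] If \(R\) is graded, then \(J=0\).
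\end{enumerate}
\end{prop}
\begin{proof}
(i) Suppose \(g\in J\) is not nilpotent. Let \(c\) be a non-zero divisor which kills the torsion submodule of \(\Omega\). Then \(cg\in\fm\) is not nilpotent. Choose a prime \(\fq\) which is maximal among those not containing \(cg\). Every non-zero prime of \(R/\fq\) contains the image of \(cg\), so \(\dim R/\fq=1\).

Complete \(R/\fq\), divide by a minimal prime and normalise. This gives a local homomorphism \(R\ra V\) with kernel \(\fq\) to a complete discrete valuation ring. In characteristic zero we may write \(V=k'[[\pi]]\) for a field \(k'\) containing \(k\). Let \(\theta\colon R\ra V\) be this homomorphism followed by \(d/d\pi\).

The \(k\)-derivation \(\theta\) factors through \(\Omega\); when \(Q\) is a power series ring, note that \(V\) is a finite \(R\)-module. Since \(c\) is non-zero in \(V\), it factors through \(\bO\). Hence \(\theta(J)\subseteq JV\). But \(JV=\pi^{a}V\) with \(a\geq1\), and if \(f\in J\) has order \(a\) in \(V\), then \(\theta(f)\) has order \(a-1\). This is a contradiction.

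(ii) The Euler derivation \(\theta\colon R\ra\fm\) factors through \(\bO\), because \(\fm\) is torsion-free. Hence \(\theta(J)\subseteq\fm J\). Let \(R_{\geq a}\) be the ideal generated by \(A_{\geq a}\). These ideals have zero intersection, and \(\theta\) acts on \(R_{\geq a}/R_{\geq a+1}=A_{a}\) as multiplication by \(a\).

If \(J\neq0\), let \(a\geq1\) be maximal with \(J\subseteq R_{\geq a}\), and choose \(f\in J\setminus R_{\geq a+1}\). Then \(\theta(f)\in\fm J\subseteq R_{\geq a+1}\), while \(\theta(f)\equiv af\not\equiv0\) modulo \(R_{\geq a+1}\). This is a contradiction.
\end{proof}

\begin{rem}\label{rem.saito}
A stable ideal need not be zero in general. Let \(f\) be an isolated complex hypersurface singularity which is not quasi-homogeneous in any coordinates. Then \(f\) is non-zero in its Milnor algebra \cite{sai}, and \(df=0\) there.
\end{rem}

\section{The Atiyah class of the dualising complex}
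We first give a finite condition which kills the relevant part of the Atiyah class of \(D\), and then derive the criterion. The notation \(t\), \(D\), \(W\) and \(E\) is that of Section \ref{ss.dual}.

\begin{prop}\label{prop.van}
Let \(R\) be a quotient of a regular local ring, and let \(G\) be a complex of finite free \(R\)-modules in degrees \(\leq0\). Fix \(j\geq0\) and put \(X=\coker(G^{-j-1}\ra G^{-j})\). Assume that
\[
\cH^{i}(G^{*})=0\quad\text{for } j<i\leq t\qquad\text{and}\qquad\Ext^{j+1}_{R}(X^{*},R)=0.
\]
Then the truncation map \(\rho\colon D\Lot G\ra W\ot\cH^{0}(G)\) induces the zero map
\[
\Hom_{\DR}(D,D\Lot G[1])\lra\Hom_{\DR}(D,W\ot\cH^{0}(G)[1]).
\]
\end{prop}
\begin{proof}
Let \(Z'\) be the subcomplex
\[
0\ra(G^{0})^{*}\lra\dots\lra(G^{-j+1})^{*}\lra X^{*}\ra0
\]
of \(G^{*}\), with \(X^{*}\) in degree \(j\), and put \(Z''=G^{*}/Z'\). Then \(\cH^{i}(Z'')\) is zero for \(i\leq j\) and equals \(\cH^{i}(G^{*})\) for \(i>j\). By assumption \(Z''\) has no cohomology in degrees \(\leq t\), so it is quasi-isomorphic to a complex concentrated in degrees \(\geq t+1\). By (D2), \(\RHom_{R}(Z'',D)\) has cohomology only in degrees \(\leq-1\).

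Since \(E\) is bounded and each \(G^{i}\) is finite free, \(E\ot G\cong\Hom_{R}(G^{*},E)\). We obtain an exact triangle
\[
\RHom_{R}(Z'',D)\lra D\Lot G\lra\RHom_{R}(Z',D)\lra.
\]
The first term admits no non-zero map to a module placed in degree \(0\). Hence \(\rho\) factors through \(\RHom_{R}(Z',D)\), and it suffices to show that the group
\[
\Hom_{\DR}(D,\RHom_{R}(Z',D)[1])\cong\cH^{1}\RHom_{R}(Z',\RHom_{R}(D,D))\cong\Ext^{1}_{R}(Z',R)
\]
is zero.

There is an exact sequence of complexes \(0\ra X^{*}[-j]\ra Z'\ra P\ra0\), where \(P\) consists of finite free modules in degrees \(0,\dots,j-1\). It gives an exact sequence
\[
\cH^{1}(P^{*})\lra\Ext^{1}_{R}(Z',R)\lra\Ext^{j+1}_{R}(X^{*},R).
\]
The left-hand group is zero because \(P^{*}\) lies in degrees \(\leq0\). The right-hand group is zero by assumption.
\end{proof}

For a local \(k\)-algebra \(R\), let \(F\) be a minimal free resolution of \(D\). By (D1) it lies in degrees \(\leq0\). Let
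\[
\alpha_{R}\in\Hom_{\DR}(D,W\ot\bO[1])
\]
be the image of \(\at^{\bar d}_{F}\). Recall that the \emph{type} of a Cohen--Macaulay local ring is the minimal number of generators of its canonical module, and that type one means Gorenstein \cite[3.3]{BH}.

\begin{lem}\label{lem.alpha}
Let \(R\) be a local \(k\)-algebra in characteristic zero with \(\alpha_{R}=0\). Then \(R\) is Cohen--Macaulay, and the type of \(R_{\fp}\) is the same for all primes \(\fp\). If \(R\) is graded, or is Gorenstein at some prime, then \(R\) is Gorenstein.
\end{lem}
\begin{proof}
The map \(\partial^{-1}\colon F^{-1}\ra F^{0}\) is a presentation of \(W\) with entries in \(\fm\). Let \(b\geq1\) be the rank of \(F^{0}\). By Lemma \ref{lem.stable} (ii) and Proposition \ref{prop.nil} (i), the entries of \(\partial^{-1}\) lie in every prime ideal. So \(W_{\fp}\) is minimally generated by \(b\) elements for every \(\fp\).

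In particular \(\dim R=\dim W\leq t\) by (D1). Thus \(R\) is Cohen--Macaulay with canonical module \(W\), and every \(R_{\fp}\) has type \(b\). If some \(R_{\fp}\) is Gorenstein, then \(b=1\). If \(R\) is graded, then \(\partial^{-1}=0\) by Proposition \ref{prop.nil} (ii), so the canonical module is free.
\end{proof}

\begin{thm}\label{thm.finite}
Let \(R\) be a local \(k\)-algebra in characteristic zero, and let \(M\) be a cotangent module of level \(n\). Let \(m\geq0\), and put \(X=\Syz^{m}M\) and \(j=m+n\). Assume that
\[
\Ext^{i}_{R}(X,R)=0\quad\text{for }0<i\leq t-j\qquad\text{and}\qquad\Ext^{j+1}_{R}(X^{*},R)=0.
\]
Then \(R\) is Cohen--Macaulay of constant type. If \(R\) is graded, or is Gorenstein at some prime, then \(R\) is Gorenstein.
\end{thm}
\begin{proof}
Replace the term \(M\) in \(Y_{M}\) by a resolution by finite free modules. This gives a complex \(G\simeq Y_{M}\) of finite free modules in degrees \(\leq0\), with \(\coker(G^{-j-1}\ra G^{-j})=X\). For \(i>j\) we have \(\cH^{i}(G^{*})=\Ext^{i-j}_{R}(X,R)\). So Proposition \ref{prop.van} applies to \(G\).

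By \eqref{eq.at} and naturality of truncation, \(\alpha_{R}\) is a composition
\[
D\lra D\Lot G[1]\xrightarrow{\ \rho\ }W\ot\cH^{0}(G)[1]\lra W\ot\bO[1].
\]
Hence \(\alpha_{R}=0\), and Lemma \ref{lem.alpha} applies.
\end{proof}

\begin{thm}\label{thm.main}
Let \(R\) be a local \(k\)-algebra in characteristic zero which is graded or is Gorenstein at some prime. Let \(M\) be a cotangent module of level \(n\), for instance \(\Omega\), \(\bO\) or \(I/I^{2}\). Let \(j\geq\max\{n,\depth R\}\). The following are equivalent.
\begin{enumerate}
\item[(i)] \(R\) is Gorenstein.
\item[(ii)] \(M\) has finite Gorenstein dimension.
\item[(iii)] \(\Ext^{j+1}_{R}((\Syz^{j-n}M)^{*},R)=0\).
\end{enumerate}
For an arbitrary local \(k\)-algebra in characteristic zero, each of \textup{(ii)} and \textup{(iii)} implies that \(R\) is Cohen--Macaulay of constant type.
\end{thm}
\begin{proof}
A Gorenstein local ring has injective dimension \(t\leq j\), and all its finite modules have finite Gorenstein dimension. So (i) implies (ii) and (iii). If (ii) holds, then \(\Syz^{j'-n}M\) is stably reflexive for all large \(j'\), so (iii) holds with \(j'\) in place of \(j\).

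Finally, when \(j\geq t\) the first hypothesis of Theorem \ref{thm.finite} is empty and the second is (iii). That theorem gives the remaining assertions.
\end{proof}

\begin{cor}\label{cor.locus}
Let \(k\) have characteristic zero.
\begin{enumerate}
\item[(i)] Let \(A\) be a generically Gorenstein \(k\)-algebra of finite type and dimension \(d\). Then the non-Gorenstein locus of \(A\) is the support of \(\Ext^{d+1}_{A}((\Syz^{d}\Omega_{A/k})^{*},A)\).
\item[(ii)] A reduced local \(k\)-algebra \(R=Q/I\) of dimension one is Gorenstein if and only if \(\Ext^{2}_{R}(\Hom_{R}(I/I^{2},R),R)=0\).
\item[(iii)] A graded artinian local \(k\)-algebra \(R\) is Gorenstein if and only if \(\Ext^{1}_{R}(\Der_{k}R,R)=0\).
\item[(iv)] Let \(R\) be as in Theorem \ref{thm.main}. If \(\Omega\) is \(r\)-stably reflexive for \(r=\max\{2,t+1\}\), then \(R\) is Gorenstein and \(\Omega\) is stably reflexive.
\end{enumerate}
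\end{cor}
\begin{proof}
For (i), apply Theorem \ref{thm.main} to each local ring of \(A\) with \((n,j)=(0,d)\). For (ii) and (iii), take \((n,j)=(1,1)\) and \((0,0)\) respectively.

In (iv), Theorem \ref{thm.finite} with \(m=n=0\) shows that \(R\) is Gorenstein. Since \(\Ext^{i}_{R}(\Omega,R)=0\) for \(0<i\leq t\), the module \(\Omega\) is maximal Cohen--Macaulay, hence stably reflexive.
\end{proof}

The statement about the conormal module does not refer to a base field, and it holds without one being specified.

\begin{cor}\label{cor.conormal}
Let \(Q\) be a regular local ring containing \(\mathbb{Q}\), and put \(R=Q/I\) for a proper ideal \(I\). If \(I/I^{2}\) has finite Gorenstein dimension over \(R\), then \(R\) is Cohen--Macaulay. If in addition \(R\) is Gorenstein at some prime, then \(R\) is Gorenstein.
\end{cor}
\begin{proof}
The completion \(\hat Q\) is a power series ring over a field of characteristic zero, and the hypothesis on \(I/I^{2}\) passes to \(\hat R\). The fibres of \(R\ra\hat R\) are fibres of the flat map \(Q\ra\hat Q\) of regular rings, so they are locally complete intersections. Hence \(\hat R\) is Gorenstein at some prime if \(R\) is. Apply Theorem \ref{thm.main} to \(\hat R\).
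\end{proof}

\begin{ex}
The range \(0<i\leq t\) in Theorem \ref{thm.finite}, for \(X=\Omega\), cannot be shortened to \(0<i\leq t-2\). Let \(R\) be the local ring at the vertex of the \(e\)th Veronese subring of \(k[x_{1},\dots,x_{d}]\), where \(d\geq3\) and \(e\) does not divide \(d\). It is a Cohen--Macaulay domain of dimension \(d\) which is not Gorenstein.

We argue as Schlessinger does in \cite{sch}. The punctured spectrum \(U\) of \(R\) is an \'etale quotient of the punctured spectrum of a regular local ring of dimension \(d\). So the tangent and cotangent bundles of \(U\) are direct summands of direct images of trivial bundles, and they have no cohomology in degrees \(1,\dots,d-2\). In these degrees \(\Ext^{i}_{R}(X,R)\cong\cH^{i}(U,X^{*})\) for every finite module \(X\) which is locally free on \(U\). Hence \(\Ext^{i}_{R}(\Omega,R)=0=\Ext^{i}_{R}(\Omega^{*},R)\) for \(0<i\leq d-2\).
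\end{ex}

\section{Semidualising complexes}
Finite Gorenstein dimension kills the whole Atiyah class of \(D\), not only its image \(\alpha_{R}\). We prove this for an arbitrary semidualising complex. The result is used again in the last two sections.

Let \(R\) be a quotient of a regular local ring. All complexes in this paragraph have bounded, finitely generated cohomology. A complex \(B\) is \emph{semidualising} if the natural map \(R\ra\RHom_{R}(B,B)\) is an isomorphism. A complex \(Y\) is \emph{\(B\)-reflexive} if \(\RHom_{R}(Y,B)\) is bounded and the natural map \(Y\ra\RHom_{R}(\RHom_{R}(Y,B),B)\) is an isomorphism. We use the following facts from \cite{chr}.
\begin{enumerate}
\item[(S1)] The \(B\)-reflexive complexes form a triangulated subcategory containing \(R\). A module is \(R\)-reflexive if and only if it has finite Gorenstein dimension.
\item[(S2)] The complex \(K=\RHom_{R}(B,D)\) is semidualising, and \(B\simeq\RHom_{R}(K,D)\).
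\item[(S3)] Semidualising complexes localise, and over a Gorenstein local ring they are shifts of the ring.
\end{enumerate}

\begin{lem}\label{lem.foxby}
If \(Y\) is \(B\)-reflexive and \(\cH^{1}(Y)=0\), then \(\Hom_{\DR}(K,K\Lot Y[1])=0\).
\end{lem}
\begin{proof}
Since \(D\) has finite injective dimension, \(K\Lot Y\simeq\RHom_{R}(\RHom_{R}(Y,B),D)\). Adjunction and (S2) give
\[
\RHom_{R}(K,K\Lot Y)\simeq\RHom_{R}(\RHom_{R}(Y,B),\RHom_{R}(K,D))\simeq Y.
\]
Now take \(\cH^{1}\).
\end{proof}

\begin{thm}\label{thm.semi}
Let \(R\) be a local \(k\)-algebra in characteristic zero which is graded or is Gorenstein at some prime. Let \(B\) be a semidualising complex and \(M\) a cotangent module. Then \(M\) is \(B\)-reflexive if and only if \(B\) is a dualising complex.
\end{thm}
\begin{proof}
Every finite module is reflexive with respect to a dualising complex. Conversely, assume that \(M\) is \(B\)-reflexive. Then so is \(Y_{M}\), by (S1). Let \(F\) be a minimal free resolution of \(K\). By \eqref{eq.at} and Lemma \ref{lem.foxby}, \(\at^{\bar d}_{F}=0\). So all the ideals \(J_{i}(F)\subseteq\fm\) are \(\bar d\)-stable, by Lemma \ref{lem.stable} (i).

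If \(R\) is graded, \(F\) has zero differential by Proposition \ref{prop.nil} (ii). Since \(\RHom_{R}(K,K)\simeq R\), it has total rank one.

Suppose instead that \(R_{\fp}\) is Gorenstein. By Proposition \ref{prop.nil} (i), \(F_{\fp}\) is a minimal complex over \(R_{\fp}\). It resolves a shift of \(R_{\fp}\) by (S3), so again \(F\) has total rank one.

In both cases \(K\) is a shift of \(R\). By (S2), \(B\) is a shift of \(D\).
\end{proof}

\section{Flat families}\label{sec.fam}
For a flat homomorphism \(h\colon S\ra R\), the module \(\Omega_{R/S}\) can be tested either over \(R\) or in the fibres. We show that both tests detect Gorenstein fibres. The first needs no flatness of \(\Omega_{R/S}\) and no condition on the singularities of \(S\).

\begin{thm}\label{thm.flat}
Let \(h\colon S\ra R\) be a flat local homomorphism, essentially of finite type, and assume that the residue field \(k\) of \(S\) has characteristic zero. Suppose the closed fibre \(A=R\ot_{S}k\) is Gorenstein at some prime. If \(\Omega_{R/S}\) has finite Gorenstein dimension over \(R\), then \(A\) is Gorenstein.
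\end{thm}
\begin{proof}
Replace \(S\) by \(\hat S\), and \(R\) by the localisation of \(R\ot_{S}\hat S\) at the maximal ideal generated by \(\fm\). This preserves the hypotheses and the closed fibre. Now \(R\) is a quotient of a regular local ring. Let \(F\) be a minimal free resolution of its dualising complex \(D\).

By Lemma \ref{lem.foxby} with \(B=R\) and \(Y=\Omega_{R/S}\), the Atiyah class of \(F\) for the derivation \(R\ra\Omega_{R/S}\) is zero. By Lemma \ref{lem.stable} (i) the ideals \(J_{i}(F)\) are stable for this derivation. Their images in \(A\) are then stable for \(A\ra\Omega_{A/k}\), and hence are nilpotent by Proposition \ref{prop.nil} (i).

Let \(\fp\) be a prime of \(R\) over the closed point of \(S\) such that \(A_{\fp}\) is Gorenstein. We have shown that \(F_{\fp}\) is a minimal resolution of the dualising complex \(D_{\fp}\) of \(R_{\fp}\). By (D3), the Bass series \(I_{R}(z)\) and \(I_{R_{\fp}}(z)\) differ by a power of \(z\). The formula of Foxby and Thorup for flat local maps \cite{FT} gives
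\[
I_{R}=I_{S}\cdot I_{A}\qquad\text{and}\qquad I_{R_{\fp}}=I_{S}\cdot I_{A_{\fp}}.
\]
Since \(I_{A_{\fp}}\) is a power of \(z\), so is \(I_{A}\). Thus \(A\) is Gorenstein.
\end{proof}

Now let \(h\colon S\ra R\) be faithfully flat of finite type, and let \(Z\subseteq\Spec S\) be the image of the set of closed points of \(\Spec R\). We recall some notions from \cite[3.4, \S5]{ile}. An \(S\)-flat finite \(R\)-module is (\(n\)-)stably reflexive \emph{with respect to \(h\)} if its fibres over all \(s\in Z\) are (\(n\)-)stably reflexive. The category \(\mathsf{Y}_{h}\) consists of the \(S\)-flat finite modules having a syzygy which is stably reflexive with respect to \(h\). The category \(\mathsf{Y}(r,u)_{h}\) consists of the \(S\)-flat finite modules \(\bigoplus N_{i}\) such that, for each \(i\), the module \(\Syz^{n_{i}}N_{i}\) is \((r+n_{i})\)-stably reflexive with respect to \(h\) for some \(0\leq n_{i}<u\). These are the categories for which approximation theorems are proved in \cite[5.2, 5.5]{ile}.

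\begin{thm}\label{thm.approx}
Let \(h\colon S\ra R\) be a faithfully flat homomorphism of finite type between \(\mathbb{Q}\)-algebras. Assume that the fibres are generically Gorenstein of dimension at most \(d\), and that \(\Omega_{R/S}\) is \(S\)-flat. Fix \(r\geq\max\{2,d+1\}\). The following are equivalent.
\begin{enumerate}
\item[(i)] The fibre \(R_{s}\) is Gorenstein for all \(s\in Z\).
\item[(ii)] \(\Omega_{R/S}\) is in \(\mathsf{Y}_{h}\).
\item[(iii)] There is an exact sequence \(0\ra P\ra M\ra\Omega_{R/S}\ra0\) of \(S\)-flat finite \(R\)-modules, where \(M\) is stably reflexive with respect to \(h\) and \(P\) has finite projective dimension.
\item[(iv)] \(\Omega_{R/S}\) is in \(\mathsf{Y}(r,u)_{h}\) for some \(u\).
\end{enumerate}
\end{thm}
\begin{proof}
Syzygies of an \(S\)-flat module are \(S\)-flat, and their fibres are syzygies of the fibres. So under (i), the module \(\Syz^{d}\Omega_{R/S}\) is stably reflexive with respect to \(h\), which gives (ii). The implication (ii)\(\Rightarrow\)(iii) is \cite[5.5]{ile}. Under (iii), high syzygies of \(M\) and \(\Omega_{R/S}\) agree up to projective summands, which gives (ii). That (ii) implies (iv) is clear.

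Assume (iv). Let \(A\) be a local ring of \(R_{s}\) for some \(s\in Z\), so that \(t=\depth A\leq d<r\). Then \(\Omega_{A/k(s)}=\bigoplus N_{i}\), where \(X_{i}=\Syz^{n_{i}}N_{i}\) is \((r+n_{i})\)-stably reflexive over \(A\). Let \(G_{i}\) be a resolution of \(N_{i}\) by finite free modules.

For \(n_{i}<l\leq t\) we have \(\cH^{l}(G_{i}^{*})=\Ext^{l-n_{i}}_{A}(X_{i},A)=0\), since \(t<r\). Also \(\Ext^{n_{i}+1}_{A}(X_{i}^{*},A)=0\), since \(r\geq2\). So Proposition \ref{prop.van} applies to \(G_{i}\) with \(j=n_{i}\). Its conclusion is additive in the complex, and therefore holds for the resolution \(\bigoplus G_{i}\) of \(\Omega_{A/k(s)}\). As in the proof of Theorem \ref{thm.finite} we get \(\alpha_{A}=0\). By Lemma \ref{lem.alpha}, \(A\) is Gorenstein.
\end{proof}

\section{Positive characteristic}\label{sec.p}
The characteristic entered only through Proposition \ref{prop.nil}. For Koszul algebras a weaker statement about stable ideals is enough.

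\begin{prop}
Let \(A\) be a standard graded Koszul algebra over an arbitrary field \(k\), and let \(R\) be its localisation at \(A_{>0}\). If some \(C_{n}\) has finite Gorenstein dimension, then \(R\) is Gorenstein.
\end{prop}
\begin{proof}
Let \(F\) be a minimal free resolution of \(D\), obtained by localising a graded one. By \eqref{eq.at} for the derivation \(d\), Lemma \ref{lem.foxby} and Lemma \ref{lem.stable} (i), all the \(J_{i}(F)\) are \(d\)-stable. So \(d(J_{i}(F))\subseteq\fm\Omega\). Since \(d\) induces an isomorphism \(\fm/\fm^{2}\ra\Omega/\fm\Omega\), all entries of the differential of \(F\) have degree at least \(2\).

For \(i\ll0\), the part of the graded resolution in degrees \(\leq i\) is the minimal resolution of a finite graded \(A\)-module. If it were infinite, the least degree of a generator would rise by at least \(2\) at each step. This is impossible, because finite graded modules over a Koszul algebra have finite regularity \cite{AE}. Hence \(F\) is bounded, and \(R\) is Gorenstein by (D3).
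\end{proof}

\begin{ex}
Let \(k\) have characteristic \(p>0\), and let \(R\) be the localisation at the origin of \(k[x,y]/(x^{2p},x^{p}y^{p})\). This ring is graded and generically Gorenstein, and \(\Omega\) is free. But \(R\) has dimension one and depth zero. So both conclusions of Theorem \ref{thm.main} fail.
\end{ex}

\begin{ex}
For \(M=\bO\), Theorem \ref{thm.main} fails in characteristic \(p\) even for domains. Put \(A=k[u^{3p},u^{4p},u^{5p}]\), and let \(q\geq3\) be prime to \(p\). Let \(R\) be the localisation of \(A[u^{q}]\) at the origin. Since \(u^{q}\) has degree \(p\) over \(k(u^{p})\), we have \(A[u^{q}]\cong A[x]/(x^{p}-u^{pq})\). This is free over \(A\), with fibre \(k[x]/(x^{p})\) at the origin. Hence \(R\) has the same type as \(A\), namely \(2\).

On the other hand, \(\bO\) is the image of \(\Omega\) in \(\Omega_{k(u)/k}\). The generators of \(A\) are \(p\)th powers in \(k(u)\), so \(\bO\) is free on \(d(u^{q})\).
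\end{ex}

\begin{rem}
Neither example is a generically smooth algebra for which \(\Omega\) itself has finite Gorenstein dimension. We do not know whether such an algebra must be Gorenstein in positive characteristic.

In characteristic zero, Theorem \ref{thm.main} reduces the removal of the hypothesis ``graded or Gorenstein at some prime'' to the case of artinian algebras. There stable ideals need not vanish, by Remark \ref{rem.saito}, and our argument gives no conclusion.
\end{rem}

\end{document}
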